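\documentclass[12pt, reqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\def\CC{\mathbb{C}} \def\DD{\mathbb{D}} \def\RR{\mathbb{R}} \def\ZZ{\mathbb{Z}}
\def\Ac{\mathcal{A}} \def\Cc{\mathcal{C}} \def\Dc{\mathcal{D}} \def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}} \def\Kc{\mathcal{K}} \def\Mc{\mathcal{M}} \def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}} \def\Sc{\mathcal{S}}
\def\Hen{\mathfrak{H}} \def\osp{\mathfrak{osp}}
\def\ii{{\mathbf{i}}} \def\bee{{\mathbf{e}}}
\def\del{\partial} \def\eps{\varepsilon} \def\oo{\infty}
\def\wt{\widetilde} \def\wh{\widehat} \def\ul{\underline} \def\lra{\longrightarrow}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
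\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Entire functions of order two and the local characterization of the Riemann Thetanullwert}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Following a program of M.~Sato, M.~Kapranov has characterized the Riemann Thetanullwert of any genus $n$ by differential equations of infinite order built from the odd generators of $\osp(1|2n)$. His proof uses a BGG resolution, microlocal analysis and a reduction to genus $1$.

We give a short proof which needs only Cauchy estimates and Fourier series. The germs of solutions of the super-Laplace equation at any point of the Siegel plane are identified with the entire functions of order at most $2$ and finite type on $\CC^n$. The equations of infinite order then become the classical quasi-periodicity conditions. The same identification shows that the associated Koszul complex has no higher cohomology. By general duality we further deduce that the corresponding complex of $\Dc^\oo$-modules is a resolution of the structure sheaf, which sharpens its $\RR$-holonomicity.
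\end{abstract}

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction}

\paragraph{Thetanullwerte and equations of infinite order.}
The Riemann theta function and its Thetanullwert are
\[
\Theta(z,T)=\sum_{m\in\ZZ^n} e^{\pi\ii\, m^tTm+2\pi\ii\, m^tz},\qquad \theta(T)=\Theta(0,T),
\]
where $z\in\CC^n$ and $T$ lies in the Siegel plane $\Hen_n$. Sato \cite{sato} proposed to characterize $\theta$ by local conditions in $T$, namely by linear differential equations of infinite order. The general theory was developed by Sato, Kashiwara and Kawai \cite{SKK-theta, SKK-micro}. The cohomology of the resulting systems was found by Kawai \cite{kawai} for $n=1$ and by Kashiwara, Kawai and Takei \cite{KKT} for $n=2$. Yoshida \cite{yoshida} extended the algebraic and geometric part of \cite{KKT} to any $n$.

Kapranov \cite{K} gave the theory a supersymmetric form and treated all $n$. His system, for a superfunction $\Phi$ on a super-thickening of $\Hen_n$, is
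\be\label{eq:system}
\DD\Phi=0,\qquad e^{P_\nu}\Phi=\Phi,\qquad e^{Q_\nu}\Phi=\Phi,\qquad \nu=1,\dots,n.
\ee
Here $\DD$ is the super-Laplacian, and $P_\nu, Q_\nu$ are the odd generators of $\osp(1|2n)$ acting in weight $1/2$, multiplied by $\sqrt{-4\pi\ii}$. They are written out in \S\ref{sec:operators}.

\paragraph{The results.}
We reprove the main theorem of \cite{K} together with its two refinements.
\begin{itemize}
\item[(1)] The local solutions of \eqref{eq:system} are exactly the constant multiples of $\theta$. This is \cite[Th.~4.4.5]{K} and Theorem \ref{thm:main} below.

\item[(2)] The Koszul complex of the operators $e^{P_\nu}-1$, $e^{Q_\nu}-1$ on the sheaf $\ul\Ker(\DD)$ is a resolution of the constant sheaf spanned by $\theta$. This is \cite[Th.~4.5.2]{K} and Theorem \ref{thm:koszul} below.

\item[(3)] The corresponding complex of $\Dc^\oo$-modules is $\RR$-holonomic, with characteristic variety in the zero section \cite[Prop.~4.5.6]{K}. Theorem \ref{thm:holonomic} shows more: this complex is quasi-isomorphic to $\Oc_{\Hen_n}$.
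\end{itemize}

\paragraph{The earlier proof.}
In \cite{K}, which adapts steps of \cite{KKT, yoshida}, the order of deduction is (3), (2), (1). A finite free resolution of the super-Laplace system is obtained from a BGG resolution of the super-Weil representation, using the Enright-Shelton and Gorelik equivalences. The characteristic variety is bounded by an invertibility criterion for microlocal operators. The constructibility theorem of \cite{SKK-micro} then makes the cohomology sheaves locally constant. They are computed by restricting to the diagonal matrices, via the Cauchy-Kowalewska theorem for $\Dc$-modules, and by a duality argument in genus $1$. Kapranov and Serganova \cite{KS} have since constructed the BGG resolution directly, which simplifies the first of these steps.

\paragraph{Role of the elliptic variables.}
We go in the opposite order and work at a single, arbitrary point $\tau\in\Hen_n$. To a germ $\Phi$ with $\DD\Phi=0$ we attach the function
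\[
u(z)=\bigl(e^{z_1P_1+\dots+z_nP_n}\Phi\bigr)(\tau,0),\qquad z\in\CC^n.
\]
The main observation (Theorem \ref{thm:J}) is that $\Phi\mapsto u$ is a bijection onto the space of entire functions bounded by $Ce^{a|z|^2}$ for some $C,a$. It turns \eqref{eq:system} into the quasi-periodicity conditions which define $\Theta(z,\tau)$, and this gives (1). Statement (2) comes down to solving two difference equations with bounds, and we solve both by explicit sums. The proofs of (1) and (2) use no representation theory, $\Dc$-modules or microlocal analysis, and no reduction to genus $1$.

Several ingredients have a history. The idea of restoring the variables $z$ by exponentiating operators with Heisenberg relations is due to Sato \cite{sato}, see also \cite{SKK-theta} and \cite[\S2.3]{K}. The role of entire functions of order $2$ as analytic Cauchy data for the heat equation goes back to Kowalevsky \cite{kow}. Solvability of $f(z+1)-f(z)=u(z)$ in entire functions is a theorem of Guichard \cite{guichard}; for the growth of solutions see Whittaker \cite{whittaker}. The scheme of \S\ref{subsec:koszul}, in which one passes to the kernel of the first operator and then sums a sequence, is that of the genus $1$ argument of \cite{kawai} as presented in \cite[\S2.4]{K}. The duality in \S\ref{sec:holonomic} is the one underlying the reconstruction theorem of Prosmans and Schneiders \cite{PS}. What we add is that the whole stalk of $\ul\Ker(\DD)$, and with it the whole Koszul complex, can be treated by these means at every point and in every genus.

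\paragraph{Organization of the paper.}
In \S\ref{sec:operators} we define the operators and prove the identities and the one estimate that we need. Theorem \ref{thm:J} is proved in \S\ref{sec:entire}, and statements (1) and (2) in \S\ref{sec:theta}. These three sections are self-contained. In \S\ref{sec:holonomic} we deduce (3); only there do we quote general facts about $\Dc^\oo$. No result of \cite{K} is used.

\paragraph{Notations and conventions.}
We write $\ii=\sqrt{-1}$ and fix a square root $\varkappa$ of $-4\pi\ii$. The standard basis of $\ZZ^n$ is $\bee_1,\dots,\bee_n$. The bracket $[Y,Z]$ always means $YZ-ZY$, whatever the parities, and $[Y,Z]_+=YZ+ZY$. The letter $C$ denotes positive constants which may change from line to line.

\section{The odd generators and their exponentials}\label{sec:operators}

\paragraph{The operators in components.}
Let $X=\Hen_n$ be the domain of complex symmetric matrices $T=\|t_{ij}\|$ with positive definite imaginary part. A {\em superfunction} on an open subset of $X$ is a sum
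\[
\Phi(T,\xi)=\sum_{I=\{i_1<\dots<i_k\}}\varphi_I(T)\,\xi_{i_1}\cdots\xi_{i_k},
\]
where the $\varphi_I$ are holomorphic and $\xi_1,\dots,\xi_n$ anticommute. Superforms of weight $1/2$ are identified with superfunctions by the standard trivialization. Let $\del_{ij}=\del_{ji}$ be the constant vector fields with $\del_{ij}(t_{kl})=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. Put $\wt t_{ij}=t_{ij}-\frac12\xi_i\xi_j$ and
\be\label{eq:operators}
\begin{gathered}
D_i=\frac{\del}{\del\xi_i}-\sum_j\xi_j\del_{ij},\qquad
S_i=\sum_j\wt t_{ji}D_j-\frac12\,\xi_i,\\
P_i=\varkappa D_i,\qquad Q_i=\varkappa S_i,\qquad \DD_{ij}=[D_i,D_j].
\end{gathered}
\ee
The $D_i$ are odd derivations which commute with all $\del_{jk}$, and
\be\label{eq:basic}
[D_i,D_j]_+=-2\del_{ij},\qquad D_i(\xi_j)=\delta_{ij},\qquad D_i(\wt t_{jk})=-\delta_{ij}\,\xi_k .
\ee
The {\em super-Laplacian} $\DD$ is the column with entries $\DD_{ij}$, $i<j$ (empty if $n=1$). We denote by $\Kc=\ul\Ker(\DD)$ the sheaf of superfunctions which it annihilates.

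\begin{rem}
The operators $D_i$ and $S_i$ are $D^{(1/2)}_{p_i}$ and $D^{(1/2)}_{q_i}$ of \cite{K}, and our $t_{ij}$, $\wt t_{ij}$ are called $v_{ij}$, $t_{ij}$ there. We follow the normalizations of \cite[\S3.3]{K}. In \cite[\S4.1]{K} the factor $\frac12$ in $\del_{ij}$ is absent and the relation between $\wt t_{ij}$ and $\wt t_{ji}$ has the other sign. These are misprints, since both choices are forced by the formula for $D_i$ in the dependent coordinates given there. Also, the Heisenberg constant in \eqref{eq:DS} comes out as $-\frac12$ and not $\frac12$, which does not affect the theorems.
\end{rem}

\paragraph{Commutation relations.}
By an {\em operator of order $1/2$} we mean an operator
\be\label{eq:half}
Y=f_0+f_1D_1+\dots+f_nD_n,
\ee
where the $f_j$ are superfunctions on $X$, or square matrices of superfunctions.

\begin{prop}\label{prop:relations}
(a) We have
\begin{align}
3\,\DD_{ij}D_k&=2D_i\DD_{jk}-2D_j\DD_{ik}-D_k\DD_{ij},\label{eq:DD}\\
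[D_j,S_k]&=-\tfrac12\delta_{jk}+\sum\nolimits_l\wt t_{lk}\,\DD_{jl},\label{eq:DS}\\
[S_i,S_j]&=\sum\nolimits_{k,l}\wt t_{ki}\,\wt t_{lj}\,\DD_{kl}.\label{eq:SS}
\end{align}
(b) If $Y$ is one of the $P_k, Q_k$, then $\DD Y=\wt Y\DD$ for a matrix operator $\wt Y$ of order $1/2$. In particular, the $P_k$ and $Q_k$ preserve $\Kc$. On $\Kc$ they satisfy
\be\label{eq:heis}
[P_j,P_k]=[Q_j,Q_k]=0,\qquad [P_j,Q_k]=2\pi\ii\,\delta_{jk}.
\ee
\end{prop}

\noindent{\sl Proof:} (a) Expanding the commutators shows that the left side of \eqref{eq:DD} minus the right side is $[D_i,[D_j,D_k]_+]-[D_j,[D_i,D_k]_+]$. Both terms vanish by \eqref{eq:basic}. Next, \eqref{eq:basic} and the Leibniz rule give
\[
D_jS_k=\sum_l\wt t_{lk}D_jD_l-\tfrac12\xi_kD_j-\tfrac12\delta_{jk}.
\]
Subtracting $S_kD_j$ we get \eqref{eq:DS}. Substituting the same formula into $S_iS_j=\sum_k\wt t_{ki}D_kS_j-\frac12\xi_iS_j$, we find
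\[
S_iS_j=\sum_{k,l}\wt t_{ki}\,\wt t_{lj}D_kD_l-\tfrac12(\xi_iS_j+\xi_jS_i+t_{ij}).
\]
The last bracket is symmetric in $i,j$, whence \eqref{eq:SS}.

(b) For $P_k$ the first claim is \eqref{eq:DD}. For $Q_k$ we use \eqref{eq:DS} to write
\[
[D_iD_j,S_k]=-\tfrac12(\delta_{jk}D_i+\delta_{ik}D_j)+\sum_l\bigl(D_i\circ\wt t_{lk}\,\DD_{jl}+\wt t_{lk}\,\DD_{il}D_j\bigr).
\]
The first bracket is symmetric in $i,j$ and so does not contribute to $[\DD_{ij},S_k]$. The remaining terms have the required form by \eqref{eq:DD}. Finally, \eqref{eq:heis} follows from (a) and $\varkappa^2=-4\pi\ii$. \qed

\paragraph{The exponentials.}
For a compact $K\subset X$ put $\|\Phi\|_K=\sum_I\sup_K|\varphi_I|$. For a column or a matrix we add the norms of the entries. Let $K_r$ be the closed $r$-neighborhood of $K$ for the norm $|T|=\max|t_{ij}|$.

\begin{prop}\label{prop:estimate}
Let $0<r\le1$ and $K_r\subset X$. Let $Y$ be as in \eqref{eq:half} and $c=\sum_{j=0}^n\|f_j\|_{K_r}$. There is $C$, depending only on $n$ and $r$, such that for any $\Phi$ holomorphic near $K_r$
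\[
\frac{\|Y^k\Phi\|_K}{k!}\le\frac{(Cc)^k}{\sqrt{k!}}\,\|\Phi\|_{K_r},\qquad
\sum_{k\ge0}\frac{\|Y^k\Phi\|_K}{k!}\le\sqrt2\,e^{C^2c^2}\,\|\Phi\|_{K_r}.
\]
\end{prop}

\noindent{\sl Proof:} Let $k\ge1$ and $\delta=r/k$. For $0\le s\le r$ consider the weighted norm
\[
N_s(\Phi)=\sum_I\delta^{|I|/2}\sup_{K_s}|\varphi_I|.
\]
The operators $\xi_j$, $\del/\del\xi_j$ and $f_j$ multiply $N_s$ by at most $\delta^{1/2}$, $\delta^{-1/2}$ and $\|f_j\|_{K_r}$ respectively. By Cauchy's inequality, $N_s(\del_{ij}\Phi)\le\delta^{-1}N_{s+\delta}(\Phi)$ for $s\le r-\delta$. Hence
\[
N_s(Y\Phi)\le(n+1)\,c\,\delta^{-1/2}N_{s+\delta}(\Phi).
\]
Apply this $k$ times. Since $\|\cdot\|_K\le\delta^{-n/2}N_0$ and $N_r\le\|\cdot\|_{K_r}$, we get
\[
\|Y^k\Phi\|_K\le\bigl((n+1)c\bigr)^k\,(k/r)^{(k+n)/2}\,\|\Phi\|_{K_r}.
\]
As $k^k\le e^kk!$, the first inequality follows. The second follows from the first, because $\sum_k x^k/\sqrt{k!}\le\bigl(\sum_k2^{-k}\bigr)^{1/2}\bigl(\sum_k(2x^2)^k/k!\bigr)^{1/2}=\sqrt2\,e^{x^2}$. \qed

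\vskip .2cm

Since $r$ can be arbitrarily small, the series $e^Y\Phi=\sum Y^k\Phi/k!$ converges locally uniformly wherever $\Phi$ is defined. Thus $e^Y$ is a sheaf endomorphism, continuous for locally uniform convergence. This gives the meaning of \eqref{eq:system}. By Proposition \ref{prop:relations}(b), the operators $e^{P_\nu}$ and $e^{Q_\nu}$ preserve $\Kc$.

\section{Harmonic superforms as entire functions}\label{sec:entire}

\paragraph{The transform and its properties.}
Let $\Ac$ be the space of entire functions $u$ on $\CC^n$ such that $|u(z)|\le Ce^{a|z|^2}$ for some $C,a>0$ depending on $u$. By Cauchy's inequality it is closed under differentiation.

Fix $\tau=\|\tau_{ij}\|\in X$ and let $\ev(\Phi)$ be the value of $\Phi$ at $T=\tau$, $\xi=0$. For a germ $\Phi\in\Kc_\tau$ put
\[
(J\Phi)(z)=\ev\bigl(e^{z\cdot P}\Phi\bigr),\qquad z\cdot P=z_1P_1+\dots+z_nP_n,\quad z\in\CC^n.
\]
Apply Proposition \ref{prop:estimate} to $K=\{\tau\}$, a small $r$ and $Y=z\cdot P$. It shows that $J\Phi$ is entire and that
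\be\label{eq:J-bound}
|(J\Phi)(z)|\le\sqrt2\,e^{a|z|^2}\|\Phi\|_{K_r},\qquad a=a(n,r).
\ee

\begin{thm}\label{thm:J}
(a) The map $J:\Kc_\tau\to\Ac$ is an isomorphism.

\vskip .2cm

(b) If $u=J\Phi$, then
\[
J(e^{P_\nu}\Phi)(z)=u(z+\bee_\nu),\qquad
J(e^{Q_\nu}\Phi)(z)=e^{\pi\ii\,\tau_{\nu\nu}+2\pi\ii\, z_\nu}\,u(z+\tau\bee_\nu).
\]
\end{thm}

The proof occupies the rest of this section. The $P_\nu$ commute on $\Kc$, so
\be\label{eq:JP}
J(P_\nu\Phi)=\del_{z_\nu}J\Phi,\qquad (\del_z^\alpha J\Phi)(0)=\ev(P^\alpha\Phi),\quad\alpha\in\ZZ_{\ge0}^n.
\ee

\paragraph{Injectivity.}
Let $J\Phi=0$. By \eqref{eq:JP}, $\ev(W\Phi)=0$ for every product $W$ of the $D_i$. By \eqref{eq:basic} we may also allow factors $\del_{ij}$ in $W$. Suppose that $\Phi\ne0$, and take $I=\{i_1<\dots<i_k\}$ of least size with $\varphi_I\ne0$. The first term of $D_i$ lowers the degree in $\xi$ by one and the other terms raise it, so
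\[
D_{i_k}\cdots D_{i_1}\Phi\,\big|_{\xi=0}=\varphi_I .
\]
Hence $\varphi_I$ vanishes at $\tau$ with all its derivatives, a contradiction.

\paragraph{Surjectivity: the heat equation.}
Let $u\in\Ac$. Write $\xi\cdot\del_z=\sum\xi_j\del_{z_j}$ and define a power series in $T-\tau$ and $\xi$ by
\be\label{eq:E}
Eu=\bigl(1+\varkappa^{-1}\xi\cdot\del_z\bigr)\,e^Hu\,\big|_{z=0},\qquad
H=\frac1{4\pi\ii}\sum_{i,j}(t_{ij}-\tau_{ij})\,\del_{z_i}\del_{z_j}.
\ee
Cauchy's inequality on the polydisc of radius $\sqrt k$ gives $|\del_z^\alpha u(0)|\le Ce^{ank}k^{k/2}$ for $|\alpha|=k\ge1$. Therefore
\[
\frac{|(H^lu)(0)|}{l!}\le C\,\bigl(C|T-\tau|\bigr)^l\,\frac{(2l)^l}{l!}\le C\,\bigl(2eC|T-\tau|\bigr)^l .
\]
The same applies to each $\del_{z_j}u$. So $Eu$ converges near $\tau$.

Now $\del_{ij}e^H=-\varkappa^{-2}\del_{z_i}\del_{z_j}e^H$ and $(\xi\cdot\del_z)^2=0$. Consequently,
\[
P_iEu=\bigl(\del_{z_i}+\varkappa^{-1}(\xi\cdot\del_z)\,\del_{z_i}\bigr)e^Hu\,\big|_{z=0}=E(\del_{z_i}u).
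\]
Since partial derivatives commute, $Eu\in\Kc_\tau$. Further, $\ev(P^\alpha Eu)=\del_z^\alpha u(0)$, so $JEu=u$ by \eqref{eq:JP}. This proves (a), with $J^{-1}=E$.

\paragraph{The action of the generators.}
On $\Kc$ the relations \eqref{eq:heis} give
\[
(z\cdot P)^kQ_\nu=Q_\nu(z\cdot P)^k+2\pi\ii\,k\,z_\nu(z\cdot P)^{k-1},
\]
while \eqref{eq:operators} gives $\ev\circ\, Q_\nu=\sum_j\tau_{j\nu}\ev\circ P_j$. It follows that
\[
J(Q_\nu\Phi)=\wh Q_\nu u,\qquad\wh Q_\nu=2\pi\ii\, z_\nu+\sum_j\tau_{j\nu}\del_{z_j}.
\]
By \eqref{eq:J-bound} we can apply $J$ term by term to the series $e^{P_\nu}\Phi$ and $e^{Q_\nu}\Phi$. The first gives the Taylor series of $u(z+\bee_\nu)$. The second gives $\sum_k\wh Q_\nu^ku/k!$. To sum it, note that the entire function
\[
w(s,z)=e^{\pi\ii\, s^2\tau_{\nu\nu}+2\pi\ii\, sz_\nu}\,u(z+s\tau\bee_\nu)
\]
satisfies $\del w/\del s=\wh Q_\nu w$ and $w(0,z)=u(z)$. By Taylor's formula in $s$, the sum is $w(1,z)$. Theorem \ref{thm:J} is proved. \qed

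\section{The Riemann theta function and its Koszul complex}\label{sec:theta}

\subsection{Characterization of the Thetanullwert}

Put $A_\nu=e^{P_\nu}-1$ and $B_\nu=e^{Q_\nu}-1$. We use the same letters for the operators on $\Ac$ which correspond to them under $J$:
\be\label{eq:AB}
\begin{gathered}
(A_\nu u)(z)=u(z+\bee_\nu)-u(z),\\
(B_\nu u)(z)=e^{\pi\ii\,\tau_{\nu\nu}+2\pi\ii\, z_\nu}\,u(z+\tau\bee_\nu)-u(z).
\end{gathered}
\ee
A function annihilated by all the $A_\nu$ is $\ZZ^n$-periodic. We write its Fourier series as
\be\label{eq:fourier}
u(z)=\sum_{m\in\ZZ^n}b(m)\,e^{\pi\ii\, m^t\tau m+2\pi\ii\, m^tz}.
\ee
The operator $B_\nu+1$ takes the exponential with index $m$ to the one with index $m+\bee_\nu$. So $B_\nu$ acts on the coefficients by
\be\label{eq:nabla}
(\nabla_\nu b)(m)=b(m-\bee_\nu)-b(m).
\ee

\begin{thm}\label{thm:main}
(a) The function $\theta(T)$, regarded as a superfunction independent of $\xi$, satisfies \eqref{eq:system}.

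\vskip .2cm

(b) Every solution of \eqref{eq:system} on a connected open subset of $\Hen_n$ is a constant multiple of $\theta$.
\end{thm}

\noindent{\sl Proof:} Let $\tau\in\Hen_n$. By Theorem \ref{thm:J}, germs of solutions at $\tau$ correspond to functions $u\in\Ac$ of the form \eqref{eq:fourier} with all $\nabla_\nu b=0$, that is, with $b$ constant. These are the multiples of $\Theta(z,\tau)$. This function does lie in $\Ac$, because for any $\eps>0$
\be\label{eq:gauss}
\sum_{m\in\ZZ^n}e^{-\eps|m|^2+2\pi|m||z|}\le e^{2\pi^2|z|^2/\eps}\sum_{m\in\ZZ^n}e^{-\eps|m|^2/2}.
\ee
It remains to compute $E\Theta(\cdot,\tau)$. Termwise differentiation gives the heat equation $4\pi\ii\,\del_{ij}\Theta=\del_{z_i}\del_{z_j}\Theta$. So for $u=\Theta(\cdot,\tau)$ the series \eqref{eq:E} is the Taylor expansion at $T=\tau$ of
\[
\Theta(0,T)+\varkappa^{-1}\sum_j\xi_j\,(\del_{z_j}\Theta)(0,T).
\]
This equals $\theta(T)$, since $\Theta$ is even in $z$. Thus at every point the germs of solutions are exactly the multiples of the germ of $\theta$. This is (a), and (b) follows by the identity theorem. \qed

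\subsection{Exactness of the Koszul complex}\label{subsec:koszul}

\paragraph{Statement and reduction.}
The operators \eqref{eq:AB} commute, as $\tau$ is symmetric and $e^{2\pi\ii}=1$. So the $A_\nu,B_\nu$ commute on $\Kc$ and define a Koszul complex of sheaves
\[
\Cc^\bullet=\Kc\otimes_\CC\Lambda^\bullet(\CC^{2n})=\bigl\{\Kc\lra\Kc^{\oplus2n}\lra\cdots\lra\Kc\bigr\}
\]
in degrees $0,\dots,2n$.

\begin{thm}\label{thm:koszul}
The sheaf $\ul H^0(\Cc^\bullet)$ is the constant sheaf spanned by $\theta$, and $\ul H^i(\Cc^\bullet)=0$ for $i>0$.
\end{thm}

The first claim is Theorem \ref{thm:main}. For the second, let $L_1,\dots,L_p$ be commuting endomorphisms of a vector space. Their Koszul complex is, up to a shift, the cone of $L_1$ acting on the Koszul complex of $L_2,\dots,L_p$. If $L_1$ is surjective, it is therefore quasi-isomorphic to the Koszul complex of $L_2,\dots,L_p$ on $\Ker(L_1)$. Applying this $2n$ times to $\Kc_\tau\simeq\Ac$, we reduce the theorem to the next two propositions.

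\begin{prop}\label{prop:A}
$A_\nu$ is surjective on $\bigcap_{\mu<\nu}\Ker(A_\mu)\subset\Ac$.
\end{prop}

\begin{prop}\label{prop:B}
$B_\nu$ is surjective on $\bigcap_{\mu\le n}\Ker(A_\mu)\cap\bigcap_{\mu<\nu}\Ker(B_\mu)\subset\Ac$.
\end{prop}

\paragraph{A Gaussian cutoff: proof of Proposition \ref{prop:A}.}
Let $|u(z)|\le Ce^{a|z|^2}$. Put $\beta=4a+2$ and consider the entire function
\[
\chi(w)=\sqrt{\beta/\pi}\int_0^\oo e^{-\beta(w-s)^2}ds,\qquad\text{so that}\quad\chi(w)+\chi(-w)=1.
\]
For $x=\operatorname{Re}w$ and $k,s\ge0$ we have $(k+s-x)^2\ge\frac12k^2+\frac12s^2-x^2$. This gives $|\chi(w-k)|\le e^{\beta|w|^2-\beta k^2/2}$. Also $|u(z\pm k\bee_\nu)|\le Ce^{2a|z|^2+2ak^2}$. Hence in
\[
f(z)=\sum_{k\ge1}\chi(z_\nu-k)\,u(z-k\bee_\nu)-\sum_{k\ge0}\chi(-z_\nu-k)\,u(z+k\bee_\nu)
\]
the terms with index $k$ are bounded by $Ce^{(2a+\beta)|z|^2}e^{-k^2}$, and so $f\in\Ac$. Shifting the indices, we find
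\[
f(z+\bee_\nu)-f(z)=\chi(z_\nu)u(z)+\chi(-z_\nu)u(z)=u(z).
\]
If $u$ is periodic in $z_\mu$ for $\mu<\nu$, then so is $f$. \qed

\paragraph{Summation from the minimum: proof of Proposition \ref{prop:B}.}
For a positive definite quadratic form $q$ on $\RR^d$, let $\Sc(q)$ be the space of functions $b$ on $\ZZ^d$ such that $|b(m)|\le Ce^{sq(m)}$ for some $C$ and some $s\in(0,1)$.

We first check that \eqref{eq:fourier} identifies the periodic functions in $\Ac$ with $\Sc(q)$, where $q(m)=\pi\, m^t(\operatorname{Im}\tau)\,m$. If $u$ is periodic and $|u(z)|\le Ce^{a|z|^2}$, its Fourier coefficients satisfy
\[
|c_m|=\Bigl|\int_{[0,1]^n}u(x+\ii y)\,e^{-2\pi\ii\, m^t(x+\ii y)}dx\Bigr|\le Ce^{a|y|^2+2\pi m^ty}
\]
for all $y\in\RR^n$. Taking $y=-\pi m/a$, we get $|c_m|\le Ce^{-\eps|m|^2}$ with $\eps=\pi^2/a$. Conversely, such a bound with any $\eps>0$ implies $u\in\Ac$ by \eqref{eq:gauss}. As $|c_m|=|b(m)|e^{-q(m)}$ and $q(m)$ is comparable to $|m|^2$, the existence of such a bound means that $b\in\Sc(q)$.

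By \eqref{eq:nabla} and induction on the number of variables, it now suffices to prove the following for any $q$. Write $m=(m_1,m')$ and complete the square:
\[
q(m)=\lambda\,(m_1-\ell(m'))^2+q'(m'),
\]
with $\lambda>0$, $\ell$ linear and $q'$ positive definite. {\em Then $\nabla_1$ is surjective on $\Sc(q)$, and its kernel is $\Sc(q')$, regarded as a space of functions independent of $m_1$.}

Let $k=k(m')$ be an integer nearest to $\ell(m')$. It minimizes $q(\cdot,m')$ on $\ZZ$, and $q'(m')\le q(k,m')\le q'(m')+\lambda/4$. This gives the claim about the kernel. Next, for $b\in\Sc(q)$ put
\[
f(m)=-\sum_{k<j\le m_1}b(j,m')\ \text{ if } m_1\ge k,\qquad
f(m)=\sum_{m_1<j\le k}b(j,m')\ \text{ if } m_1<k.
\]
Then $\nabla_1f=b$. Each $j$ in these sums lies between $k$ and $m_1$, so $q(j,m')\le q(m)$ by convexity. There are at most $C(1+|m|)$ terms. Hence $|f(m)|\le C(1+|m|)e^{sq(m)}$, and increasing $s$ slightly we see that $f\in\Sc(q)$. This proves Proposition \ref{prop:B} and Theorem \ref{thm:koszul}. \qed

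\begin{rem}\label{rem:parameters}
All the arguments so far are linear and use only Cauchy estimates and absolutely convergent series. They hold word for word when $\varphi_I$, $u$ and $b$ take values in a Banach space $V$, the solutions of \eqref{eq:system} being then $v\,\theta$ with $v\in V$. Take for $V$ the space of bounded holomorphic functions on a polydisc, and pass to the direct limit as the polydisc shrinks to a point. We get Theorem \ref{thm:koszul} with holomorphic parameters: the higher cohomology sheaves vanish, and $\ul H^0$ consists of the products of $\theta$ with functions of the parameters.
\end{rem}

\section{\texorpdfstring{$\RR$}{R}-holonomicity}\label{sec:holonomic}

\paragraph{General facts on operators of infinite order.}
Let $N=\dim X=n(n+1)/2$. Let $\Dc\subset\Dc^\oo$ be the sheaves of differential operators of finite and of infinite order on $X$, and $R=\CC[\del_{ij}]\subset\Dc$. We use four classical results, none of which is specific to our system.
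\begin{itemize}
\item[(F1)] $\Dc^\oo$ is the sheaf of those $\CC$-linear sheaf endomorphisms of $\Oc_X$ which are continuous for locally uniform convergence \cite{ishimura}.

\item[(F2)] $\Dc^\oo$ is flat over $\Dc$ \cite{SKK}. As $\Dc=\Oc_X\otimes_\CC R$, it is also flat as a right $R$-module.

\item[(F3)] For a convex open $U\subset\CC^d$, the space $\Oc(U)$ is an injective module over the ring of holomorphic differential operators with constant coefficients (the Ehrenpreis-Malgrange theorem, see \cite{malgrange, komatsu}). It is then also injective over the subring generated by some of the partial derivatives, since the whole ring is free over this subring.

\item[(F4)] Let $\Delta\subset X\times X$ be the diagonal and let $\Dc^\oo$ act on $\Oc_{X\times X}$ in the first variable. The local cohomology sheaf $\ul H^j_\Delta(\Oc_{X\times X})$ vanishes for $j\ne N$, and for $j=N$ it is isomorphic to $\Dc^\oo$ as a left $\Dc^\oo$-module \cite{SKK}. Here volume forms are trivialized by the coordinates.
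\end{itemize}

\paragraph{The complex of $\Dc^\oo$-modules.}
We regard a superfunction as a column of $2^n$ functions. Then $\DD$ is a matrix over $R$. By Proposition \ref{prop:estimate} and (F1), the exponential of an operator of order $1/2$ is a matrix over $\Dc^\oo$. Let $\Mc$ be the quotient of the module of rows $(\Dc^\oo)^{2^n}$ by the left submodule generated by the rows of $\DD$. This is the component form of the module $\Mc_\DD^\oo$ of \cite{K}, and $\ul\Hom_{\Dc^\oo}(\Mc,\Oc_X)=\Kc$.

\begin{prop}
Right multiplications by the $A_\nu,B_\nu$ induce commuting endomorphisms of $\Mc$.
\end{prop}

\noindent{\sl Proof:} Let $Y,Z$ be among the $P_\nu,Q_\nu$. Proposition \ref{prop:relations}(b) gives $\DD e^{sY}=e^{s\wt Y}\DD$, so $e^{sY}$ acts on $\Mc$. By part (a) of that proposition, $[Y,Z]=c+L\DD$ with $c\in2\pi\ii\,\ZZ$ and $L$ a matrix of functions. Integrating the derivative of $e^{sY}Ze^{-sY}$ over $[0,1]$, we get
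\[
e^YZe^{-Y}=Z+c+L'\DD,\qquad L'=\int_0^1e^{sY}Le^{-s\wt Y}ds.
\]
Doing the same for $e^Ye^{sZ}e^{-Y}e^{(1-s)(Z+c)}$ and using $e^c=1$, we get
\[
e^Ye^Ze^{-Y}-e^Z=\Bigl(\int_0^1e^Ye^{sZ}e^{-Y}L'\,e^{(1-s)(\wt Z+c)}ds\Bigr)\,\DD.
\]
The bounds of Proposition \ref{prop:estimate} are uniform in $s\in[0,1]$, so by (F1) both integrals are matrices over $\Dc^\oo$. Hence the right side acts on $\Mc$ by zero. \qed

\vskip .2cm

Let $\Nc^\bullet$ be the Koszul complex of these endomorphisms, placed in degrees $-2n,\dots,0$, so that $\ul\Hom_{\Dc^\oo}(\Nc^\bullet,\Oc_X)=\Cc^\bullet$. By Theorem \ref{thm:main}(a), applying a row of operators to the column $\theta$ defines a morphism of complexes $\Nc^\bullet\to\Oc_X$.

Recall \cite{SKK-micro} that a complex of $\Dc^\oo$-modules is {\em $\RR$-holonomic} if it is locally quasi-isomorphic to a bounded complex of free modules of finite rank and its characteristic variety lies in a subanalytic Lagrangian subset of $T^*X$.

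\begin{thm}\label{thm:holonomic}
The morphism $\Nc^\bullet\to\Oc_X$ is a quasi-isomorphism. In particular, $\Nc^\bullet$ is $\RR$-holonomic and its characteristic variety is the zero section.
\end{thm}

\noindent{\sl Proof:} Both $\Mc$ and $\Oc_X=\Dc^\oo/\sum\Dc^\oo\del_{ij}$ have the form $\Dc^\oo\otimes_RM$ with $M$ a finitely generated $R$-module. By Hilbert's syzygy theorem and (F2), they have finite free resolutions whose differentials are matrices over $R$. The cone $\Gc^\bullet$ of our morphism is a bounded complex of finite sums of these two modules. By induction on its length, it is locally quasi-isomorphic to a bounded complex $\Fc^\bullet$ of free $\Dc^\oo$-modules of finite rank. We must show that $\Fc^\bullet$ is exact.

Let $p_1,p_2:X\times X\to X$ be the projections, and consider solutions with parameters:
\[
\Sol'(-)=R\ul\Hom_{p_1^{-1}\Dc^\oo}\bigl(p_1^{-1}(-),\Oc_{X\times X}\bigr).
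\]
By (F3) applied to the above resolutions, $\Sol'(\Mc)$ and $\Sol'(\Oc_X)$ are concentrated in degree $0$. The first is the sheaf $\Kc'$ of solutions of $\DD\Phi=0$ depending holomorphically on the second variable, and the second is $p_2^{-1}\Oc_X$. So, up to a shift, $\Sol'(\Gc^\bullet)$ is the augmented Koszul complex
\[
0\lra p_2^{-1}\Oc_X\overset{\theta}{\lra}\Kc'\lra(\Kc')^{\oplus2n}\lra\cdots\lra\Kc'\lra0,
\]
which is exact by Remark \ref{rem:parameters}.

Thus $\ul\Hom_{p_1^{-1}\Dc^\oo}(p_1^{-1}\Fc^\bullet,\Oc_{X\times X})$ is a bounded exact complex of finite sums of copies of $\Oc_{X\times X}$. By (F4) it remains exact after applying $\ul H^N_\Delta$, and the result is $\ul\Hom_{\Dc^\oo}(\Fc^\bullet,\Dc^\oo)$. Each stalk of the latter is a bounded exact complex of free modules of finite rank, hence contractible. So its dual, the stalk of $\Fc^\bullet$, is exact as well.

The last assertion holds because $\Oc_X$ has a finite free resolution and its characteristic variety is the zero section. \qed

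\end{document}
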